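# Equivariant surgery without the Gap Hypothesis is undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Equivariant surgery is normally carried out under the Gap Hypothesis, which keeps the fixed point set below the middle dimension. We show that no computable theory can do without a condition of this kind. For every nontrivial finite cyclic group $G$, no algorithm decides whether a simply connected semifree $G$–Poincaré complex is equivariantly homotopy equivalent to a closed $G$–manifold, smooth or topological. This already happens when the fixed point set has slightly more than two thirds of the dimension, and for normal maps that bound $\pi$–$\pi$ problems. We also show that it is undecidable whether an equivariant map of degree 1 can be deformed to an isovariant one, already when the fixed point set has exactly half the dimension.

Section 1 explains where the problem comes from and what was known about it. The theorems are stated in Section 2, which can be read first.

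## 1 Background

The basic existence question of surgery theory is whether a given Poincaré complex has the homotopy type of a closed manifold. One looks for a normal map from a manifold to the complex and then evaluates an obstruction in an algebraically defined group. Petrie carried this method over to actions of a finite group $G$, and there are systematic accounts by Dovermann–Petrie [DP], Dovermann–Rothenberg [DR] and Lück–Madsen [LM]. All of them assume a general position condition. We need it only for *semifree* actions, which are free away from the fixed point set.

**Gap Hypothesis.** *Every component $F$ of $M^G$ satisfies $2\dim F+2\le \dim M$.*

Under this hypothesis the equivariant homotopy type of a manifold controls the way its fixed point set is embedded. Recall that an equivariant map is *isovariant* if it preserves isotropy groups. Straus and Browder showed, in unpublished work, that in this range an equivariant homotopy equivalence of closed smooth semifree $G$–manifolds can be deformed to an isovariant one. Schultz [Sc] gave a homotopy theoretic proof, as part of a study of when a map of degree 1 can be made isovariant. Kirstein and Kremer [KK] have recently proved existence and uniqueness theorems for isovariant structures on semifree $G$–Poincaré spaces, again under gap conditions.

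Much less is known otherwise. Surgery obstructions have been found for fixed point sets in the middle dimension by Dovermann [Dv], Bak–Morimoto [BM] and Dovermann–Schultz [DS2]. The equivariant $\pi$–$\pi$ theorem is known to fail in some cases outside the gap range [DS1, Chapter I]. Weinberger [We] has emphasized that embedding theory enters the classification of actions once the Gap Hypothesis is dropped.

### Focus of this paper

The last section of [Sc] proposes a study of $G$–manifolds outside the gap range in two stages: first the obstructions to isovariance, and then isovariant surgery. It also raises doubts about how far algebraic obstructions to equivariant surgery can be expected to exist. We prove that in general there is no complete and computable obstruction, either to equivariant surgery or to the isovariance of degree 1 maps. All fixed point components and ambient spaces in our examples are simply connected, so the word problem plays no role. The reason is that linking numbers between fixed point components can be forced to satisfy an arbitrary Diophantine equation.

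Several ingredients have nonequivariant precedents. The encoding of Diophantine equations by Whitehead products is due to Čadek, Krčál, Matoušek, Vokřínek and Wagner [C+]. Hilbert's tenth problem was brought to bear on smooth embeddings by Nabutovsky–Weinberger [NW] and Manin–Weinberger [MW]. Linking numbers were proposed as the unknowns in an embedding problem by Filakovský, Wagner and Zhechev [FWZ]; see Skopenkov [Sk] for a gap in that argument. Killing finite obstructions by self-maps is a standard device of rational homotopy theory (compare Sullivan [Su]). What we add is a way to convert a linking problem into an equivariant homotopy type, and a way to recover the equations from an arbitrary action in that homotopy type.

## 2 Statements of main results

Let $G$ be a nontrivial finite group, and let $V_1,V_2$ be orthogonal representations on which $G$ acts freely away from $0$. We assume that their dimensions $d,e$ are even and that $4\le d<e$, and we put
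$$V=V_1\oplus V_2,\qquad q=d+e .$$
Every group with a free representation has such a pair. For cyclic groups we may take $d=4$ and any even $q\ge 10$.

A *semifree $G$–Poincaré complex* is a finite semifree $G$–complex $X$ such that $X$ and the components of $X^G$ are Poincaré complexes. A *$V$–framing* of a smooth $G$–manifold is an equivariant isomorphism of its tangent bundle with the product bundle $V$, after adding trivial representations to both. All our normal maps are equivariant degree 1 maps with $V$–framed source, and normal cobordisms are $V$–framed as well. Inputs to algorithms are finite simplicial sets with $G$–action and simplicial maps.

Fix a polynomial $p\in\mathbb Z[t,z_1,\dots,z_l]$. Call $t\in\mathbb Z$ *solvable* if $p(t,z)=0$ for some $z\in\mathbb Z^l$.

**Theorem 2.1** *Let $k\ge 2q+2$. There are closed simply connected smooth manifolds $Y^k$ and $P^q$, and semifree $G$–Poincaré complexes $X_t$ computable from $t\in\mathbb Z$, with the following properties.*

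(a) *Nonequivariantly $X_t\simeq Y\times P$, and $X_t^G$ is homotopy equivalent to six copies of $Y$.*

(b) *There is a normal map $f_t\colon M_t\to X_t$ which is a homotopy equivalence on fixed point sets. It is the product of a normal map with a sphere $S^m$, where $m\geq 2$.*

*Furthermore, the following conditions are equivalent.*

(i) *The integer $t$ is solvable.*

(ii) *The map $f_t$ is normally cobordant, relative to the fixed point set, to an equivariant homotopy equivalence.*

(iii) *$X_t$ is equivariantly homotopy equivalent to a closed smooth $G$–manifold.*

(iv) *$X_t$ is equivariantly homotopy equivalent to a closed topological manifold with a continuous $G$–action.*

In terms of the dimension $n=k+q$ of $X_t$, the assumption on $k$ reads $3k\ge 2n+2$. No local linearity or tameness is assumed in (iv). By (b), each $f_t$ bounds a surgery problem satisfying the $\pi$–$\pi$ condition, namely the product with $D^{m+1}$.

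By the theorem of Matiyasevich, Robinson, Davis and Putnam [Mt], every recursively enumerable set of integers is the set of solvable $t$ for some $p$. A nonrecursive set gives the following.

**Corollary 2.2** *No algorithm decides whether a semifree $G$–Poincaré complex is equivariantly homotopy equivalent to a closed $G$–manifold. This holds in the smooth, piecewise linear, locally linear and topological categories, for simply connected complexes with simply connected fixed point components, and for each pair of dimensions $k,q$ as above.*

If one allows disconnected complexes and drops semifreeness, the realization problem is undecidable for *every* nontrivial finite group: induce the complexes $X_t$ up from a subgroup of prime order.

### Applications to isovariance

By the Straus–Browder theorem, there is only one isovariant type of manifold in an equivariant homotopy type satisfying the Gap Hypothesis. The next result shows how complicated the situation becomes without it.

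**Theorem 2.3** *Each equivariant homotopy equivalence $h\colon X_t\to M$ to a closed $G$–manifold determines a vector $\ell(h)\in\mathbb Z^l$. Up to a constant factor, its coordinates are linking numbers between cycles in $M^G$. It has the following properties.*

(i) *The values of $\ell$ are exactly the integer solutions of $p(t,z)=0$, and each is attained by a smooth $G$–manifold.*

(ii) *If $M$ and $M'$ are smooth and $h'h^{-1}\colon M\to M'$ is equivariantly homotopic to an isovariant map, then $\ell(h)=\ell(h')$.*

For the degree 1 maps studied in [Sc], undecidability begins in the middle dimension.

**Theorem 2.4** *Let $k\ge\max(q,4d+2)$. There are closed simply connected smooth semifree $G$–manifolds $M$ and $N$ of dimension $k+q$, with fixed point sets of dimension $k$, and equivariant degree 1 maps $g_t\colon M\to N$ computable from $t$, such that:*

(i) *each $g_t$ is a diffeomorphism between neighborhoods of the fixed point sets;*

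(ii) *$g_t$ is equivariantly homotopic to an isovariant map if and only if $t$ is solvable, and in that case the homotopy can be taken constant near $M^G$.*

For cyclic $G$ and even $q\ge18$ one can take $k=q$, so that $\dim M=2\dim M^G$.

### Overview of the paper

In Section 3 we construct a $G$–fibration over a product of spheres $T$, whose fixed points move in the fiber and collide outside a subspace $K$. Its pullback to a framed manifold is the target of a normal map. If the classifying map lands in $K$, surgery can be completed after multiplying by a sphere. In Section 4 we choose the classifying maps so that a solution of $p(t,z)=0$ compresses them into $K$. Section 5 recovers a solution from any action and completes the proof of Theorem 2.1. Theorems 2.3 and 2.4 are proved in Section 6, and Section 7 discusses the critical dimensions.

## 3 Families of actions

### The fiber

Since $G$ acts freely on the odd dimensional spheres $S(V_i)$, it lies in the connected group $\Lambda=SO(V_1)\times SO(V_2)$. Remove from $S(V_1\oplus\mathbb R)\times S(V_2\oplus\mathbb R)$ an invariant open disk about one of its four fixed points, and let $P$ be the double of what remains.

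Then $P$ is a closed simply connected $\Lambda$–manifold, and $G$ acts semifreely on it with six fixed points. It is $V$–framed, being the boundary of the product of a $V$–framed manifold with an interval. Let $P_0$ be the complement of $\Lambda$–invariant open disks about the six fixed points.

Let $\mathcal A$ be the identity component of the monoid of self-maps of $P_0$ that fix $\partial P_0$ pointwise. Let $\mathcal H$ be the identity component of the monoid of self-maps of $P$ that fix $P^G$ pointwise. Define $\mathcal A_G$ and $\mathcal H_G$ in the same way with equivariant maps. Extension by the identity gives homomorphisms $\mathcal A\to\mathcal H$ and $\mathcal A_G\to\mathcal H_G$. We write $\mathbf B$ for classifying spaces.

**Lemma 3.1** *The homotopy fibers of $\mathbf B\mathcal A_G\to\mathbf B\mathcal A$ and $\mathbf B\mathcal H_G\to\mathbf B\mathcal H$ have finite homotopy groups in all degrees $\ge3$.*

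**Proof** Let $(Q,Q')$ be $(P_0,\partial P_0)$ or $(P,P^G)$. Then $Q$ is obtained from $Q'$ by attaching finitely many free cells $G\times D^j$, one at a time. For each intermediate complex, let $\mathcal M$ be the space of its maps to $Q$ that extend the inclusion of $Q'$, based at the inclusion. The group $G$ acts on $\mathcal M$ by conjugation. We claim that
$$\pi_i(\mathcal M^G)\otimes\mathbb Q\longrightarrow(\pi_i(\mathcal M)\otimes\mathbb Q)^G$$
is an isomorphism for $i\ge2$.

Restriction to the preceding complex is a fibration with fiber $\prod_G\Omega^jQ$, and $G$ permutes the factors. On fixed points it is a fibration with fiber $\Omega^jQ$. The claim holds for these fibers in all positive degrees. Taking invariants is exact over $\mathbb Q$, so the claim follows by induction and the five lemma. The same induction shows that $\pi_i(\mathcal M)$ and $\pi_i(\mathcal M^G)$ are finitely generated for $i\geq2$.

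At the last stage, conjugation extends to an action of the connected group $\Lambda$ fixing the base point. Hence $G$ acts trivially on homotopy groups. Therefore $\mathcal A_G\to\mathcal A$ and $\mathcal H_G\to\mathcal H$ induce rational isomorphisms of finitely generated groups in degrees $\ge2$, and the lemma follows. ∎

### The parameter space

Regard $S^j$ as the unit sphere of $\mathbb R^{j-1}\times\mathbb C$. For $r\geq 1$ define a map of degree $r$ by
$$\varphi_r(v,\rho e^{i\vartheta})=(v,\rho e^{ir\vartheta}).$$
Each point of the *axis* $S^{j-2}=\{\rho=0\}$ is fixed and has no other preimage. Choose distinct points $*,o$ on the axis of $S^d$, and distinct points $*,v_1,\dots,v_4$ on the axis of $S^e$. Put
$$T=S^e\times(S^d)^4,\qquad \Delta_j=\{w_0=v_j,\ w_j=o\},\qquad K=T-(\Delta_1\cup\dots\cup\Delta_4),$$
where $w=(w_0,w_1,\dots,w_4)$ are the coordinates of $T$. The base point $(*,\dots,*)$ lies in $K$.

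The $\Delta_j$ are disjoint and have codimension $q$. Thus $(T,K)$ is $(q-1)$–connected and $K$ is 3–connected. Applying $\varphi_r$ in every coordinate gives self-maps $\varphi_r$ of the pair $(T,K)$, with $\varphi_r\varphi_{r'}=\varphi_{rr'}$.

**Lemma 3.2** *Let $E$ be a fibration over $K$ or $T$ whose fibers have finite homotopy groups in degrees $\ge3$.*

(a) *If the base is $K$, then each point over the base point lies on a section of $\varphi_r^*E$ for some $r$.*

(b) *If the base is $T$, then each section over $K$ extends over $T$ after pulling back by some $\varphi_r$.*

**Proof** The groups $\widetilde H_*(T)$ and $H_*(T,K)=\bigoplus_jH_*(T,T-\Delta_j)$ are free. By the Künneth formula, $\varphi_r$ acts on them by homomorphisms divisible by $r$. So if $\pi$ is an abelian group of order $r$, then $\varphi_r$ annihilates $\widetilde H^*(T;\pi)$ and $H^*(T,K;\pi)$. By exactness $\varphi_{r^2}$ annihilates $\widetilde H^*(K;\pi)$.

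By connectivity, the obstructions lie in $H^{i+1}(K;\pi_i)$ or $H^{i+1}(T,K;\pi_i)$ with $i\ge3$, and the coefficients are finite and constant. They are natural, so they can be killed one after another. The process ends because $T$ is finite dimensional. ∎

Forgetting the action, identify one half of $P$ with the complement in $S^d\times S^e$ of a small disk that misses $(S^{d-2}\times S^e)\cup(S^d\times S^{e-2})$. Define maps $\sigma_j\colon T\to P$ by
$$\sigma_0(w)=(o,w_0),\qquad \sigma_j(w)=(w_j,v_j)\quad(1\le j\le4),$$
and let $\sigma_5$ be constant with value in the other half. The six points $\sigma_j(w)$ are distinct exactly when $w\in K$.

### From moving points to fixed points

The fixed points of an action cannot literally be moved in this way. The next result says that they can be moved up to equivariant homotopy.

**Proposition 3.3** *There are an integer $r\ge1$ and a $G$–fibration $X\to T$ with fiber $P$ having the following properties. Let $B$ be a closed simply connected stably framed manifold, let $s\colon B\to T$ be a map, and let $X(s)$ be the pullback of $X$.*

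(i) *There is a nonequivariant equivalence $X(s)\simeq B\times P$ under which the six components of $X(s)^G\simeq B\times P^G$ correspond to the graphs of the maps $\sigma_j\varphi_rs$.*

(ii) *There is a normal map $f(s)\colon M(s)\to X(s)$ which is the equivalence $B\times P^G\simeq X(s)^G$ on fixed point sets. Up to equivalence of targets and normal cobordism relative to the fixed point set, it depends only on the homotopy class of $s$.*

(iii) *If $s(B)\subset K$ and $m\ge2$, then $f(s)\times S^m$ is normally cobordant, relative to the fixed point set, to an equivariant homotopy equivalence $N\to X(s)\times S^m$. The resulting map $N\to B\times S^m\times P$ can be chosen to identify a tubular neighborhood of $N^G$ with one of the six graphs, and to restrict to a homotopy equivalence of the complements.*

(iv) *If $s$ is simplicial for a fixed triangulation of $T$, a finite semifree $G$–complex equivalent to $X(s)$ can be computed from $s$.*

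**Proof** *Step 1: the fibration.* The product $T\times P$ with its six sections $\sigma_j$ is classified by a map $T\to\mathbf B\mathcal H$ (see [My]; the sections need not be disjoint).

The $\sigma_j$ all miss some point of $P$, and the complement of that point is parallelizable. Over $K$ we can therefore thicken the sections to disjoint parametrized disks. With suitable orientations of the disks, their complement is a bundle with fiber $P_0$ and trivialized boundary. Its classifying map $K\to\mathbf B\mathcal A$ lifts the restriction of $T\to\mathbf B\mathcal H$.

By Lemmas 3.1 and 3.2(a), after precomposition with some $\varphi_r$ the map on $K$ lifts to $\mathbf B\mathcal A_G$. This lifts the map $T\to\mathbf B\mathcal H$ to $\mathbf B\mathcal H_G$ over $K$. By Lemmas 3.1 and 3.2(b), that lift extends over $T$ once $r$ is replaced by a multiple. We obtain

- a $G$–fibration $X\to T$ with fiber $P$ and fixed point set $T\times P^G$;
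- a $G$–fibration $C\to K$ with fiber $P_0$, containing $K\times\partial P_0$;
- an equivalence of $X|K$ with the union of $C$ and $K\times(\text{six disks})$.

Nonequivariantly these are the geometric families, pulled back by $\varphi_r$. This proves (i). We may pull back further and will do so without changing notation.

*Step 2: normal data.* For a $G$–space $U$, let $\Theta(U)$ be the Thom spectrum of the virtual bundle $-V$ over $EG\times_GU$. Then $\pi_i\Theta(U)$ is the bordism group of free $V$–framed $G$–manifolds of dimension $q+i$ over $U$. Rationally it is $H_{q+i}(EG\times_GU;\mathbb Q)$. For $U=P$ or $P_0$ it is finitely generated, and hence finite when $i>0$.

Choose a map $S^{-1}\to\Theta(\partial P_0)$ representing $\partial P_0$. For $w\in K$, let $E_w$ be the space of nullhomotopies of its composite into $\Theta(C_w)$. For $w\in T$, let $E'_w$ be the space of nullhomotopies of its composite into $\Theta(X_w)$, formed using $\partial P_0\to P^G\to X_w$.

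These spaces form fibrations $E\to K$ and $E'\to T$, and the radial contraction of the disks gives a map $E\to E'|K$. The manifold $P_0$ gives a point of $E$ over the base point. The homotopy groups of the fibers are those of $\Theta(P_0)$ and $\Theta(P)$. By Lemma 3.2, after enlarging $r$ there is a section of $E$ through this point whose image in $E'$ extends over $T$. We fix these sections and this value of $r$.

*Step 3: normal maps.* Let $b=\dim B$. The section of $E'$ gives a nullhomotopy of $B_+\wedge S^{-1}\to\Theta(X(s))$. Precompose it with the stable collapse map $S^b\to B_+$ of the framed manifold $B$. Transversality then yields a free $V$–framed $G$–manifold $W$ over $X(s)$ with $\partial W=B\times\partial P_0$, well defined up to bordism relative to the boundary. Put
$$M(s)=W\cup \bigl(B\times(\text{six disks})\bigr).$$
This is a $V$–framed semifree $G$–manifold with an equivariant map $f(s)$ to $X(s)$. The same construction over $B\times[0,1]$ proves homotopy invariance.

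To find the degree, deform $s$ so that it sends a disk in $B$ to the base point. Over this disk $W$ can be taken to be the product with $P_0$, and $f(s)$ is then the identity there. So the degree is 1, and (ii) is proved.

*Step 4: surgery.* Suppose that $s(B)\subset K$. Using the section of $E$, we may take $W$ to map to the pullback $C(s)$, by the identity on the boundary. The pair $(C(s)/G,\,B\times\partial P_0/G)$ fibers over a closed manifold with a compact manifold pair as fiber. It is therefore a finite Poincaré pair [KQS]. The map $W/G\to C(s)/G$ is an ordinary degree 1 normal map that is the identity on the boundary.

Multiply this normal map by $D^{m+1}$. The inclusion of $C(s)/G\times S^m$ in $C(s)/G\times D^{m+1}$ is an isomorphism on fundamental groups. By the $\pi$–$\pi$ theorem for homotopy equivalences [Wa, Theorem 3.3 and Section 17D], the product with $S^m$ is normally cobordant, relative to its boundary, to a homotopy equivalence. Pass to $G$–coverings and glue back $B\times S^m\times(\text{six disks})$. This gives $N$, and the description of its underlying manifold follows from Step 1.

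*Step 5: finite models.* By induction over the simplices $\tau$ of $T$, choose finite semifree $G$–simplicial sets $X_\tau$, increasing with $\tau$, and compatible equivariant equivalences $|X_\tau|\to X|\tau$. This is a finite amount of data, chosen once. Then $X(s)$ is equivalent to the homotopy colimit of the $X_{s(\tau')}$ over the simplices $\tau'$ of $B$. This is a finite $G$–simplicial set computable from $s$. ∎

## 4 The Diophantine family and sufficiency

### The equations

The integer $r$ does not depend on $p$. Choose $\delta\ge\deg p$ with $2^\delta>r^2$. Let $I$ be the set of monomials of degree at most $\delta$ in $t,z_1,\dots,z_l$, and write $p=\sum_{i\in I}p_i\,i$. As subscripts, the monomials $1$ and $t$ will be written $0$ and $1$. Consider the following finite list of bilinear forms in $\xi,\eta\in\mathbb Z^I$:
$$\xi_i\eta_j-\xi_{i'}\eta_{j'}\quad(\text{whenever } ij=i'j'\text{ as monomials}),\qquad \sum_ip_i\,\xi_i\eta_0 .$$
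Denote them by $Q_\kappa(\xi,\eta)=\sum Q^{ij}_\kappa\xi_i\eta_j$.

**Lemma 4.1** (a) *If $p(t,z)=0$ in integers, then $\xi_i=\eta_i=i(t,z)$ is a common zero of the $Q_\kappa$, with $\xi_0=\eta_0=1$ and $\xi_1=t$.*

(b) *Let $\lambda,\mu\in\mathbb Z^I$ be a common zero with $\lambda_0=\pm r^2$, $\lambda_1=t\lambda_0$ and $\mu_0\ne0$. Then the numbers $z_\nu=\lambda_{z_\nu}/\lambda_0$ are integers and $p(t,z)=0$.*

**Proof** Part (a) is immediate. In (b), the forms of the first kind show that $\lambda_i/\lambda_0=\mu_i/\mu_0$ and that this ratio is multiplicative in $i$. Hence it equals $i(t,z)$, and the last form gives $p(t,z)=0$. Finally $r^2z_\nu^\delta$ is an integer. Since $2^\delta>r^2$, the rational number $z_\nu$ has denominator 1. ∎

### A complex carrying the equations

Start with a wedge of spheres, named as follows.

| spheres | dimension |
|---|---|
| $x_i,\ y_i\quad(i\in I)$ | $q-1$ |
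| $a,\ a'$ | $d$ |
| $b$ | $e$ |
| $c_0,\ c_1,\ c'$ | $2d-1$ |

Form $Z$ by attaching cells along these sums of Whitehead products:

1. $[x_i,a']$ and $[y_i,a]$ for all $i\in I$, producing the products $x_i\times a'$ and $y_i\times a$;
2. $[c_0,b]+2[x_0,a]$, $\ [c_1,b]+2[x_1,a]$ and $[c',b]+2[y_0,a']$;
3. $\sum Q_\kappa^{ij}[x_i,y_j]$ for each $\kappa$.

Cells of types 1 and 2 have dimension $d+q-1$, and those of type 3 have dimension $2q-2$. The cells of type 3 impose the equations. Those of type 2 will prescribe three of the unknowns, and those of type 1 will force all unwanted linking numbers to vanish. Let $Z_0$ be the subcomplex formed by the $x_i$, the $y_i$ and the cells of type 3.

All cellular differentials of $Z$ are zero. Write $x_i^*,a^*,\dots$ for the classes dual to the spheres. For distinct spheres $u,v$, the value of $u^*v^*$ on a cell is the coefficient of $[u,v]$ in its attaching map, up to a sign depending only on the dimensions.

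**Lemma 4.2** *There are based maps $s_t\colon Z\to T$, computable from $t$, with the following properties.*

(a) *The coordinates $w_1,w_2$ pull the generator of $H^d(S^d)$ back to $a^*$, and $w_3,w_4$ pull it back to $a'^*$. The coordinate $w_0$ pulls the generator of $H^e(S^e)$ back to $b^*$.*

(b) *On $(c_0,c_1,c')$ the coordinate $w_1$ has Hopf invariants $\pm(2,2t,0)$, the coordinate $w_3$ has Hopf invariants $\pm(0,0,2)$, and $w_2,w_4$ are constant.*

(c) *For $(\xi,\eta)$ as in Lemma 4.1(a), the map $s_t$ is based homotopic to a map into $K$. On $x_i$ this map has degree $\xi_i$ onto a sphere $\partial D\subset K$ that does not depend on $i$.*

**Proof** Let $\beta\in\pi_e(K)$ and $\alpha_1,\dots,\alpha_4\in\pi_d(K)$ be the coordinate spheres. In the subproduct $S^e\times S^d$ with coordinates $(w_0,w_1)$, choose a $q$–disk $D$ with $(v_1,o)$ in its interior and the base point on its boundary. Choose it so that $w_0\ne v_2,v_3,v_4$ on $D$. With a suitable orientation,
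$$\partial D=[\alpha_1,\beta]\quad\text{in }\pi_{q-1}(K).$$
The product of $\partial D$ with the other three factors of $T$ lies in $K$. In particular $[\partial D,\alpha_2]=0$. Choose $D'$ in the same way for the coordinates $(w_0,w_3)$ and the point $(v_3,o)$.

Let $\xi,\eta\in\mathbb Z^I$ be any vectors with $\xi_0=\eta_0=1$ and $\xi_1=t$. Map $x_i$ to $\partial D$ with degree $\xi_i$, and $y_i$ to $\partial D'$ with degree $\eta_i$. Map $a$ to the diagonal of the factors $1,2$, and $a'$ to the diagonal of the factors $3,4$. Finally put
$$b\mapsto\beta,\qquad c_0\mapsto[\alpha_1,\alpha_1],\qquad c_1\mapsto t[\alpha_1,\alpha_1],\qquad c'\mapsto[\alpha_3,\alpha_3].$$
On the cells of type 1 use the product maps, which land in $K$.

Since $d$ and $e$ are even, the Jacobi identity [Wh, Section X.7] gives
$$[[\alpha_1,\alpha_1],\beta]+2[[\alpha_1,\beta],\alpha_1]=0 .$$
The sphere $a$ represents $\alpha_1+\alpha_2$, and $[\partial D,\alpha_2]=0$. Hence the first two attaching maps of type 2 become nullhomotopic in $K$, and by symmetry so does the third. These attaching maps involve only $\xi_0,\xi_1,\eta_0$. Choose nullhomotopies in $K$ that depend only on $t$.

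Extend over the cells of type 3 through the contractible space $D\vee D'$. The resulting homotopy class of maps $Z\to T$ depends only on $t$. Indeed, two such maps are homotopic on $Z_0$ through $D\vee D'$, relative to $x_0\vee x_1\vee y_0$, with the $x_i$ staying in $D$ and the $y_i$ in $D'$. This homotopy extends as a product over the cells of type 1, and as a constant homotopy over the rest of $Z$.

Let $s_t$ be the map for which all other $\xi_i$ and $\eta_i$ vanish. A simplicial representative is computable, because nullhomotopies known to exist can be found by searching through subdivisions, in a fixed finite deformation retract of $K$. Properties (a) and (b) hold by construction.

If $(\xi,\eta)$ is a common zero of the forms, each attaching map of type 3 goes to $Q_\kappa(\xi,\eta)[\partial D,\partial D']=0$ in $\partial D\vee\partial D'$. The extension can then be taken through this wedge, which maps into $K$. This proves (c). ∎

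### The base manifold

**Lemma 4.3** *There are a closed simply connected stably framed manifold $B$ of dimension $2q$ and a map $B\to Z$ such that:*

(a) *$H^{d-1}(B;\mathbb Z)=0$, the map $H^{q-1}(Z;\mathbb Z)\to H^{q-1}(B;\mathbb Z)$ is bijective, and each sphere $x_i$ lifts to $B$ up to homotopy;*

(b) *$H^{d+q-1}(Z;\mathbb Q)\to H^{d+q-1}(B;\mathbb Q)$ is injective;*

(c) *$H^{2q-2}(Z;\mathbb Q)$ injects into the quotient of $H^*(B;\mathbb Q)$ by the ideal $(a^*,b^*)$.*

**Proof** Let $R$ be a wedge of 2–spheres, one for each cell of type 3. Let $R'$ be a wedge of $(e+1)$–spheres, one for each cell of type 1 or 2. Put
$$Z^+=(Z_0\times R)\cup(Z\times R')\ \subset\ Z\times(R\vee R').$$
The product of each of these cells with its sphere has dimension $2q$, and the sum of these products is a class in $H_{2q}(Z^+)$.

The stable Hurewicz map is rationally onto, so a nonzero multiple of this class is represented by a stably framed manifold $B\to Z^+$. By surgery below the middle dimension [Wa, Theorem 1.2], we may make this map $q$–connected. Compose it with the projection to $Z$.

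The complex $Z^+$ is simply connected and has no cells of dimension $d-1$. Its only cells of dimension $q-1$ are the $x_i$ and $y_i$. This gives (a).

If a class on $Z$ is nonzero on a cell of type 1, 2 or 3, then its product with the class dual to the corresponding sphere of $R\vee R'$ is nonzero on $[B]$. This gives (b). It also gives (c), because $a^*$ and $b^*$ vanish on $Z_0$ and so annihilate $H^2(R)$ in $H^*(Z^+)$. ∎

From now on $s_t$ also denotes the composite $B\to Z\to T$. Put $m=k-2q\ge2$ and
$$Y=B\times S^m,\qquad X_t=X(s_t)\times S^m,\qquad f_t=f(s_t)\times S^m .$$
Proposition 3.3 gives the computability of $X_t$ and statements (a) and (b) of Theorem 2.1. Together with Lemmas 4.1(a) and 4.2(c), it shows that (i) implies (ii). The implications (ii) ⇒ (iii) ⇒ (iv) are immediate.

## 5 Linking numbers and necessity

It remains to obtain a solution from an arbitrary action. We cannot assume that the action fibers over $Y$, so we work only with homology and duality.

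Let $\Gamma_j\colon Y\to Y\times P$ be the graph of $\sigma_j\varphi_rs_t$. Let $B^\circ$ be $B$ with an open disk removed. It has the same cohomology as $B$ in degrees below $2q$.

**Proposition 5.1** *Let $h\colon Y\times P\to M$ be a homotopy equivalence to a closed topological manifold, and let $F_1,\dots,F_4\subset M$ be disjoint compact sets. Suppose that*

1. *for $1\le j\le4$, the map $h\Gamma_j$ is homotopic in $M$ to a homotopy equivalence $Y\to F_j$;*
2. *the restriction of $h\Gamma_0$ to $B^\circ\times S^m$ is homotopic to a map $\gamma$ whose image misses all the $F_j$.*

*Then $t$ is solvable.*

**Proof** We identify the cohomology of $M$ with that of $Y\times P$. For compact subsets we use Čech cohomology; by homotopy invariance, that of $F_j$ is the cohomology of $Y$. Equations between classes are understood rationally. Write $F_{12}=F_1\cup F_2$ and $F_{34}=F_3\cup F_4$.

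Let $\iota\in H^d(P)$ restrict to the generator on the spheres $S^d\times\{v_j\}$, and let $\iota'\in H^e(P)$ be Poincaré dual to these spheres. Then $\iota'$ restricts to a generator on $\{o\}\times S^e$.

*Step 1: a chain between $F_1$ and $F_2$.* Up to homotopy the first two graphs over $B$ lie in $B\times S^d$. We use mapping cylinders to form the pair $(B\times S^d,B\sqcup B)$. By Lemma 4.2(a) the two graphs are homologous, so there is an integral class
$$\zeta_0\in H_{2q+1}(B\times S^d,B\sqcup B)$$
whose boundary is the difference of their fundamental classes.

The class $\chi=\iota-ra^*$ vanishes on both graphs. Since $H^{d-1}(B)=0$, it lifts uniquely to relative cohomology, both in $B\times S^d$ and in $B\times P$. For the same reason $H_{2q+1-d}(B)=0$, so
$$\chi\cap\zeta_0=(\theta\cap[B])\times[S^d]\qquad\text{for some }\theta\in H^{2d-1}(B).$$
We claim that
$$\theta=\pm2r^2(c_0^*+t\,c_1^*).\tag{1}$$

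The pair and the class $\chi$ are pulled back from the corresponding objects over $Z$. Put $\chi^+=\iota+ra^*$. The product $\chi\chi^+$ vanishes in $H^{2d}(Z\times S^d)$. As a relative class it is therefore the coboundary of a pair $(h_1,h_2)$ of classes in $H^{2d-1}(Z)$. For $\omega\in H^{2q+1-2d}(B)$, evaluating $\omega\chi^+\chi$ on $\zeta_0$ in two ways gives
$$\langle\omega\theta,[B]\rangle=\pm\langle\omega(h_1-h_2),[B]\rangle .$$
Thus $\theta=\pm(h_1-h_2)$.

Over each of the spheres $c_0,c_1,c'$ the class $a^*$ vanishes, and $\chi\chi^+$ is the square of the relative class $\iota$. The value of $h_1-h_2$ there is consequently the difference of the Hopf invariants of the coordinates $w_1$ and $w_2$ of $\varphi_rs_t$. Composition with $\varphi_r$ multiplies Hopf invariants by $r^2$, so Lemma 4.2(b) gives (1).

Let $\zeta\in H_{k+1}(M,F_{12})$ be the image of $\zeta_0\times[S^m]$, and regard $\chi$ as a class in $H^d(M,F_{12})$. Then $\chi\cap\zeta$ is an absolute homology class of $M$, and its Poincaré dual is $\pm\theta\iota'$.

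*Step 2: the linear equations.* For each compact $L\subset M-F_{12}$, Alexander duality [Do, VIII.7] turns the image of $\zeta$ in $H_{k+1}(M,M-L)$ into an integral class
$$u\in\check H^{q-1}(L).$$
These classes are compatible under restriction. The value of $u$ on a cycle is the linking number of that cycle with $F_1-F_2$, measured using $\zeta$. Duality is linear over $H^*(M)$, so on every such $L$ we have
$$(\iota-ra^*)\,u=\pm2r^2(c_0^*+t\,c_1^*)\,\iota'.\tag{2}$$
In the same way we obtain classes $u'$ on the compact subsets of $M-F_{34}$, satisfying
$$(\iota-ra'^*)\,u'=\pm2r^2\,c'^*\iota'.\tag{3}$$

Pull (2) back to $B\subset Y\simeq F_j$, for $j=3$ or $4$. There $\iota$ becomes $ra'^*$ and $\iota'$ becomes zero, so $(a'^*-a^*)u=0$. By Lemma 4.3(a) and (b), this can be read as an equation on $Z$. Evaluating it on the cells of type 1 shows that $u$ vanishes on every $x_i$ and $y_i$. The same argument applies to $u'$, and hence
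$$u|B=0\ \text{ on }F_3\text{ and }F_4,\qquad u'|B=0\ \text{ on }F_1\text{ and }F_2.\tag{4}$$

Next let $\lambda$ and $\mu$ be the pullbacks of $u$ and $u'$ to $B^\circ$ under $\gamma$, regarded as classes in $H^{q-1}(Z;\mathbb Z)$. Under $\gamma$ the class $\iota$ becomes zero and $\iota'$ becomes $\pm rb^*$. So (2) and (3) give the following equations on $Z$:
$$a^*\lambda=\pm2r^2(c_0^*+t\,c_1^*)\,b^*,\qquad a'^*\mu=\pm2r^2c'^*b^* .$$
The cells of type 1 show that $\lambda=\sum\lambda_ix_i^*$ and $\mu=\sum\mu_iy_i^*$ for some integers $\lambda_i,\mu_i$. The cells of type 2 then show that
$$\lambda_0=\pm r^2,\qquad\lambda_1=t\lambda_0,\qquad\mu_0=\pm r^2.\tag{5}$$

*Step 3: the quadratic equations.* Let $\varepsilon\in H^m(M)$ be the class coming from $S^m$. By (4), the restriction of $u$ to $F_{34}$ is a multiple of $\varepsilon$, so $\varepsilon u$ vanishes there. Similarly $\varepsilon u'$ vanishes on $F_{12}$.

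By continuity of Čech cohomology, there are disjoint compact neighborhoods $U$ of $F_{12}$ and $U'$ of $F_{34}$ such that $\varepsilon u'|U=0$ and $\varepsilon u|U'=0$. We may assume that they miss the image of $\gamma$.

Put $L=M-\operatorname{Int}(U\cup U')$. The class $\varepsilon uu'$ on $L$ vanishes on $L\cap(U\cup U')$. By the Mayer–Vietoris sequence it extends to a class $\Omega\in H^*(M;\mathbb Q)$ that vanishes on $U\cup U'$. Therefore
$$\varepsilon\lambda\mu=\Gamma_0^*\Omega-\Gamma_2^*\Omega\qquad\text{on }B^\circ\times S^m .$$

Expand $\Omega$ by the Künneth formula for $Y\times P$. The term coming from $H^0(P)$ cancels in this difference. Classes of positive degree on $P$ pull back to multiples of $b^*$ under $\Gamma_0$, and to multiples of $a^*$ under $\Gamma_2$. Comparing coefficients of $\varepsilon$, we find that $\lambda\mu$ lies in the ideal $(a^*,b^*)$ of $H^*(B;\mathbb Q)$.

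By Lemma 4.3(c), $\lambda\mu=0$ on $Z$. Evaluating on the cells of type 3 gives $Q_\kappa(\lambda,\mu)=0$ for every $\kappa$. By (5) and Lemma 4.1(b), the numbers $\lambda_{z_\nu}/\lambda_0$ form an integer solution of $p(t,z)=0$. ∎

**Proof of Theorem 2.1** Only the implication (iv) ⇒ (i) is left. An equivariant homotopy equivalence $X_t\to M$ restricts to a homotopy equivalence of fixed point sets. So the compact set $M^G$ has six components $F_0,\dots,F_5$, each homotopy equivalent to $Y$. By Proposition 3.3(i), their inclusions correspond to the graphs $\Gamma_j$. Proposition 5.1 applies, with $\gamma$ mapping into $F_0$. ∎

**Remark** An isovariant structure in the sense of [KK] presents $X_t$ as the union of a Poincaré pair and the mapping cylinders of spherical fibrations over the fixed point components. The proof of Proposition 5.1 applies to such a decomposition, with the mapping cylinders as neighborhoods and Poincaré–Lefschetz duality in place of Alexander duality. Thus $X_t$ has an isovariant structure if and only if $t$ is solvable, and the existence of these structures is undecidable as well.

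## 6 Equivariance and isovariance

**Proof of Theorem 2.3** Fix the choices of Step 1 above once for $X_t$, and transport $\zeta$ to $M$ by $h$. Define $\ell(h)=(\lambda_{z_\nu}/\lambda_0)_\nu$. By the proof of Proposition 5.1 this is an integer solution, and $\lambda_0=\pm r^2$.

Let $g\colon M\to M'$ be an isovariant map of smooth $G$–manifolds with $gh\simeq h'$. Then $g$ is an isomorphism on $H_*(M,F_{12})$ and carries $\zeta$ to the corresponding class for $M'$. It also restricts to a proper map $M-F_{12}\to M'-F'_{12}$ of degree 1. By the projection formula, the pullback of the linking class of $M'$ is dual to $\zeta$, so it equals the linking class of $M$. This proves (ii).

Given a solution $z$, take $(\xi,\eta)$ as in Lemma 4.1(a), deform $s_t$ into $K$ by Lemma 4.2(c), and let $N$ be the smooth $G$–manifold of Proposition 3.3(iii). By the last sentence of that statement and the naturality just proved, we may compute $\lambda$ using the actual graphs in $B\times P$.

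Over $\partial D$, consider the bundle whose fiber is $P$ with the points numbered 1 and 2 removed. By the Wang sequence, its total space has a unique rational class of degree $q-1$ that agrees with $u$ on the fiber and vanishes on the third graph. Let $\lambda'$ be the value of this class on the graph numbered 0.

Over a lift of $x_i$ to $B$, the family of configurations is, up to homotopy, pulled back from $\partial D$ by a map of degree $\xi_i$. The class $u$ vanishes on the third graph by (4). Uniqueness now gives $\lambda_i=\xi_i\lambda'$. Since $\xi_0=1$, we obtain $\lambda_i/\lambda_0=\xi_i$, and so $\ell=z$. ∎

The maps in the next proof are modeled on Browder's examples in [Sc, Section 4]. One adds a free orbit of connected summands to the identity map.

**Proof of Theorem 2.4** Apply Proposition 3.3(iii) to the inclusion of $\{*\}\times(S^d)^4$ in $K$, with the sphere $S^{k-4d}$. Put $Y_1=(S^d)^4\times S^{k-4d}$. We obtain a simply connected smooth $G$–manifold $N$ and a nonequivariant equivalence
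$$(N,N-N^G)\simeq(Y_1\times P,E),$$
where $E$ is the complement of the six graphs. The projection $E\to Y_1$ is a fiber bundle.

Choose a rotation $\psi$ of $S^d$ with $\psi(o)=*$, and define $J\colon T\to Y_1\times P$ by
$$J(w)=\bigl(\psi w_1,\dots,\psi w_4,\ \mathrm{pt};\ (*,\varphi_rw_0)\bigr).$$
For $1\le j\le4$, the point $J(w)$ lies on the $j$th graph exactly when $w\in\Delta_j$. It never lies on the other two graphs. Hence $J(K)\subset E$, and we may regard $J$ as a map $(T,K)\to(N,N-N^G)$.

The manifold $W=\partial(B^\circ\times D^{k-q+1})$ is closed and simply connected, and it has dimension $k+q$. It contains a copy of $B^\circ$ on which the projection $\rho\colon W\to B^\circ$ is the identity. Choose a base point of $W$ outside this copy, lying over the base point of $B^\circ$.

Let $M$ be the equivariant connected sum of $N$ and $G\times W$ along the free orbit of $J(*)$. Define $g_t\colon M\to N$ by pinching the connecting tubes, and then using the identity on $N$ and the equivariant extension of $Js_t\rho$ on $G\times W$. The map $Js_t\rho$ has degree zero because it factors through $B^\circ$. So $g_t$ has degree 1 and satisfies (i). It is built from $s_t$ and fixed maps, and is therefore computable.

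If $t$ is solvable, then $s_t$ is based homotopic into $K$. This deforms the copies of $W$ into $N-N^G$ and makes $g_t$ isovariant, without changing it near $M^G$.

Conversely, suppose that $g_t$ is equivariantly homotopic to an isovariant map. The copy of $B^\circ$ lies in the free part of $M$, so $Js_t|B^\circ$ is homotopic to a map into $E$. Since $E\to Y_1$ is a fibration, we may assume that this map has the same $Y_1$–coordinate as $Js_t$.

Its $P$–coordinate is then homotopic to $\sigma_0\varphi_rs_t|B^\circ$. At each point it differs from all four maps $(\varphi_r\psi w_j,v_j)\circ s_t$, where $1\le j\le 4$. These four maps have disjoint graphs and are homotopic to the maps $\sigma_j\varphi_rs_t$. Proposition 5.1, applied to the identity of $B\times S^2\times P$ and these graphs, shows that $t$ is solvable. ∎

## 7 Final remarks

### The critical dimension for degree 1 maps

Theorem 2.4 is close to sharp for deformations that are constant near the fixed point set. Let $M$ and $N$ be closed smooth semifree $G$–manifolds of dimension $n$, with fixed point sets of codimension $q\geq 3$ and with $N$ simply connected. Suppose that $g\colon M\to N$ is isovariant on a closed tubular neighborhood of $M^G$.

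Making $g$ isovariant relative to that neighborhood is an equivariant lifting-extension problem for $N-N^G\to N$, whose homotopy fiber is $(q-2)$–connected. After multiplying both spaces by a high skeleton of $EG$, all actions are free. The main theorem of Čadek, Krčál and Vokřínek [CKV] decides such problems when $n\le2q-3$.

The relative problem is therefore decidable when $\dim M-2\dim M^G\ge3$, and it is undecidable when this difference is $0$. The Gap Hypothesis requires the difference to be at least $2$.

### The range between one half and two thirds

Theorem 2.1 requires $3k\ge2n+2$, while the metastable range of embedding theory is $3k\le2n-3$. Our quadratic equations come from the Whitehead product of two meridians. They live in degree $2q-2$ of the cohomology of the fixed point set, which vanishes in the metastable range. It is natural to expect that surgery on simply connected semifree actions is governed there by Wall's obstruction together with a linking obstruction in a computable abelian group. We have not proved this. If it is true, then two thirds, rather than one half, is the true limit of computable equivariant surgery.
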